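\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.4cm]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Prime divisors in intrinsic linking theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The simplest new case of our main result is an integer form of van Kampen's linking lemma:

{\it Remove one triangle from the 2-skeleton of the 6-simplex. For any PL embedding of the remaining complex into 4-space, the boundary of this triangle and the 2-sphere spanned by the other four vertices have linking number $\pm1$.}

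In general, we find all linking numbers of PL embeddings into $\R^{k+\ell+1}$ of the Segal--Spie\.z complex, which contains a $k$-sphere and an $\ell$-sphere. For $\ell<k$, a positive integer occurs if and only if $(p-1)(\ell-1)\ge k-1$ for each of its prime divisors $p$. For almost embeddings and $\ell\ge1$ every odd number occurs, by a theorem of Karasev and Skopenkov.
\end{abstract}

\noindent{\em MSC 2020}: 57Q35, 57K45, 55S91, 57R67.

\noindent{\em Keywords:} intrinsic linking, embedding, almost embedding, Steenrod power, surgery.

\section{Introduction and main result}\label{s:mr}

We recall an intrinsic linking lemma (Lemma \ref{l:ss}) and its converse for almost embeddings (Theorem \ref{t:ks}). Then we state the codimension 2 case (Theorem \ref{t:cod2}) of our main result (Theorem \ref{t:main}), which gives the complete answer for embeddings.

By a {\bf complex} we mean a finite simplicial complex. A map of a complex is an {\bf almost embedding} if disjoint faces have disjoint images. We write PL for `piecewise linear' and $[n]$ for $\{1,\ldots,n\}$.

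For $0\le\ell\le k$ the complex $F=F_{k,\ell}$ has vertices $0,1,\ldots,k+\ell+3$. Its faces are the sets of at most $k+1$ non-zero vertices, and the sets of at most $\ell+2$ vertices one of which is $0$. Remove from $F$ the interior of the face $\{0,1,\ldots,\ell+1\}$, and call the result $F_-=F_{k,\ell,-}$. Let $\Sigma^\ell$ be the boundary of the removed face, and $\Sigma^k$ the boundary of the simplex on the other $k+2$ vertices. For a PL almost embedding $f:F_-\to\R^{k+\ell+1}$ let $|\lk f|$ be the absolute value of the linking number of $f\Sigma^k$ and $f\Sigma^\ell$.

\begin{lemma}[Segal--Spie\.z \cite{SS92}; see {\cite[Lemmas 1.3 and 3.1.b]{KS20}}]\label{l:ss}
Let $0\le\ell\le k$.

(a) The number $|\lk f|$ is odd for every PL almost embedding $f:F_-\to\R^{k+\ell+1}$.

(b) Some PL embedding $f:F_-\to\R^{k+\ell+1}$ has $|\lk f|=1$.
\end{lemma}

For $\ell=k-1$ this goes back to van Kampen, see \cite{FKT}.

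\begin{theorem}[Karasev--Skopenkov {\cite[Theorem 1.4]{KS20}}]\label{t:ks}
If $1\le\ell\le k$, then every odd positive integer equals $|\lk f|$ for some PL almost embedding $f:F_-\to\R^{k+\ell+1}$.
\end{theorem}

Karasev and Skopenkov ask whether this holds for embeddings. They note that it does in the metastable range, by Weber's theorem \cite{We67}, and suggest that it may hold for $k\ge2\ell$ as well. As far as we know, nothing beyond Lemma \ref{l:ss} was known about the values for embeddings when $k\ge2\ell\ge2$. It turns out that embeddings obey further restrictions.

\begin{theorem}\label{t:cod2}
If $k\ge2$, then $|\lk f|=1$ for every PL embedding $f:F_{k,1,-}\to\R^{k+2}$.
\end{theorem}

No local flatness is assumed. The case $k=2$ is the statement in the abstract. Theorem \ref{t:cod2} is the case $\ell=1$ of the following result.

\begin{theorem}[proved in \S\S\ref{s:eu}--\ref{s:rest}]\label{t:main}
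(a) Let $0\le\ell<k$ and $N\ge1$ be integers. A PL embedding $f:F_-\to\R^{k+\ell+1}$ with $|\lk f|=N$ exists if and only if
$$(p-1)(\ell-1)\ge k-1\quad\text{for every prime divisor $p$ of $N$.}\eqno(*)$$

(b) For $\ell=k\ge1$ the values of $|\lk f|$ on PL embeddings are the same as for $\ell=k-1$.
\end{theorem}

Thus infinitely many values occur whenever $2\le\ell<k$. For example, if $\ell=2$, they are the numbers coprime to $(k-1)!$. Taking $p=3$ in $(*)$ we answer the question above.

\begin{corollary}
Let $1\le\ell\le k$. Theorem \ref{t:ks} holds with `embedding' in place of `almost embedding' if and only if $3\le k<2\ell$.
\end{corollary}

Another question of \cite{KS20} is whether Theorem \ref{t:ks} extends to $\ell=0$, $k\ge2$. The answer follows quickly from the constructions of that paper.

\begin{proposition}[proved in \S\ref{s:rest}]\label{p:zero}
If $k\ge2$, then every odd positive integer equals $|\lk f|$ for some PL almost embedding $f:F_{k,0,-}\to\R^{k+1}$.
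\end{proposition}

For $(k,\ell)=(1,0)$ only the value 1 occurs, by a theorem of Garaev \cite{Ga23}.

\subsection*{Open problems}

Suppose that a $k$-complex PL embeds into $\R^{k+\ell+1}$, where $\ell<k$. Does it have a PL embedding in which no $k$-sphere and $\ell$-sphere have linking number $\pm1$? This is a version of a question from \cite{KS20}. For $\ell=1$ the answer is `no', by Theorem \ref{t:cod2}. For $\ell\ge2$ we obtain the answer `yes' for $F_-$, and leave the general case open.

Is there an elementary geometric proof of Theorem \ref{t:cod2} for $k=2$?

\subsection*{Related results and sources of the ideas}

\begin{remark}
(a) The proof of undecidability of embeddability in \cite{FWZ} relies on the equality $|\lk f|=1$ for embeddings, with $k=2\ell+1$. The gap in the proof of this equality was found in \cite{Sk20e}. By Theorem \ref{t:main}, for $k=2\ell+1$ and $\ell\ge2$ the values are exactly the numbers coprime to 6. So in these dimensions the equality is false, and so is the version of Theorem \ref{t:ks} for embeddings, which \cite{KS20} suggests using in a repair. We make no claim about undecidability.

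(b) The exceptions $k=\ell\in\{1,2\}$ satisfy $k<2\ell$. They do not contradict Weber's theorem, because $\dim F_-=k+1$ for $k=\ell$.

(c) Algebraic intersection numbers alone do not give Theorem \ref{t:cod2}: for any odd $N$ some immersion $F_{2,1}\to\R^4$ has van Kampen vector $(N,0,\ldots,0)$ \cite[\S2]{AN21}. A statement in the spirit of our `only if' part is conjectured for spatial graphs in \cite[\S4]{AKS}: divisibility of linking numbers by 3 should force triple linking modulo 3. With $d=k+\ell+1$, the inequality in $(*)$ fails exactly when $pk\ge(p-1)(d-2)+2$. The right-hand side is the degree of the $p$-th obstruction of Arone and Krushkal \cite{AK21}. We do not use these obstructions.

(d) The argument of \S\ref{s:onlyif} was suggested by Kraines' relation between Massey products and Steenrod operations \cite{Kr66}. Lemma \ref{l:tower} adapts Zabrodsky's idea of mixing homotopy types to diagrams of spaces. The passage from homotopy data to an embedding follows the method of Browder, Casson, Haefliger, Sullivan and Wall, see \cite[\S11]{Wa70}.
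\end{remark}

\section{The linking number as an Euler number}\label{s:eu}

In \S\S\ref{s:eu}--\ref{s:lem} we assume that $1\le\ell<k$, and put
$$c:=\ell+1,\qquad d:=k+c,\qquad V:=[d+2].$$
Let $\Delta^T$ be the simplex with vertex set $T$. Let $K\subset F_-$ be the $k$-skeleton of $\Delta^V$.

A {\bf diagram} over a finite set $U$ is a covariant functor on the poset of subsets $T\subset U$ with $|T|>c$. Unless stated otherwise, $U=V$. Then these subsets are the complements of the faces of $K$, the empty face included. The symbols $\Hom$ and $\Ext$ refer to the category of diagrams of abelian groups. Tensor products are taken for each $T$ separately.

For any $A\subset U$ let $I_A(T)=\Z$ if $T\supset A$, and $I_A(T)=0$ otherwise. The diagram $I_A$ is projective if $|A|>c$. We write $\Z$ for $I_\emptyset$. Let $L(T)$ be the group of simplicial $\ell$-cycles of $\Delta^T$. For every non-empty $T$ there is an exact sequence of free abelian groups
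\begin{equation}\label{e:res}
0\to L(T)\to C_\ell(\Delta^T)\to\ldots\to C_0(\Delta^T)\to\Z\to0.
\end{equation}
The truncated chain complexes $C_{\ge c}(\Delta^T)$ form a projective resolution of $L$, shifted by $c$.

\begin{lemma}\label{l:ext}
Let $G$ be an abelian group, $r\ge1$, and $E=L^{\otimes r}\otimes G$ the diagram over $U$. Let $j<m:=|U|-c-1$. (For $U=V$ this means that $j\le k$.)

(a) $\Ext^j(\Z,E)$ is $G$ if $j=rc$, and is zero otherwise. For $c<m$ the group $\Ext^c(\Z,L)=\Z$ is generated by the class of \eqref{e:res}.

(b) $\Ext^j(L,E)$ is $G$ if $j=(r-1)c$, and is zero otherwise.
\end{lemma}

\begin{proof}
Regard \eqref{e:res} as a right resolution of $L$. Its $r$-th tensor power, tensored with $G$, is a right resolution $E^0\to\ldots\to E^{rc}$ of $E$. Here $E^{rc}=I_\emptyset\otimes G$, and the other terms are sums of diagrams $I_A\otimes G$ with $A\ne\emptyset$.

(a) The group $\Ext^j(\Z,I_A\otimes G)=\lim^j(I_A\otimes G)$ is the $j$-th cohomology group, with coefficients in $G$, of our poset modulo the subposet $\{T\not\supset A\}$. The poset is contractible. So for $A=\emptyset$ we get only $G$ in degree 0. For $A\ne\emptyset$ the map $T\mapsto A-T$ is a homotopy equivalence from the subposet to the poset of non-empty faces of the $(m-1)$-skeleton of $\Delta^A$. This skeleton is $(m-2)$-connected, so the group vanishes for $j<m$. Hence in total degrees less than $m$ the spectral sequence of the resolution contains only the term $\Hom(\Z,E^{rc})=G$.

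(b) For a functor $E'$ on all non-empty subsets of $U$ let $\mathcal C^i(E')=\bigoplus_{|T|=i+1}E'(T)$, with the simplicial coboundary. The functor $\mathcal C$ is exact. Since $E(T)=0$ for $|T|\le c$, the projective resolution of $L$ gives $\Ext^j(L,E)=H^{c+j}\mathcal C(E)$. The complex $\mathcal C(I_A\otimes G)$ is acyclic for $A\ne\emptyset,U$. Its cohomology is $G$ in degree $0$ for $A=\emptyset$, and $G$ in degree $c+m$ for $A=U$. Conclude as in (a).
\end{proof}

Let $Y$ be a diagram of non-empty spaces with $\widetilde H_jY=0$ for $j<\ell$. Its {\it Euler class} in $\Ext^c(\Z,H_\ell Y)$ is the class of the exact sequence
$$0\to H_\ell Y\to C_\ell Y/\partial C_{\ell+1}Y\to C_{\ell-1}Y\to\ldots\to C_0Y\to\Z\to0.$$
It is natural in $Y$. If $|U|\ge2c+2$ and $H_\ell Y$ is identified with $L$, then by Lemma \ref{l:ext}.a this class is an integer, the {\bf Euler number} $e(Y)$. The diagram of $\ell$-skeleta of the simplices $\Delta^T$ has Euler number 1. Hence $e(Y)$ does not change if $U$ is replaced by a subset of at least $2c+2$ elements.

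Now suppose that $K$ is PL embedded in $S^d$. Passing from a $k$-face to the complementary $c$-face of $\Delta^V$ identifies $H^k(K)$ with $L(V)$. Then $L(T)$ is the subgroup generated by the $k$-faces containing $V-T$.

Given compact subpolyhedra $X(V)$ and $B_v$, $v\in V$, of $S^d$, put
$$B(V):=S^d,\qquad B(T):=\bigcap_{v\notin T}B_v,\qquad X(T):=X(V)\cap B(T).$$
We call $(B,X)$ a {\bf star system} if the following conditions hold.

(S1) $K$ misses $X(V)$ and lies in $\bigcup_vB_v$. Each $B_v$ misses the faces of $K$ not containing $v$.

(S2) $B(T)$ is empty for $|T|\le c$, and is acyclic for all other $T\ne V$.

(S3) For $|T|>c$ the reduced homology of $X(T)$ lies in degree $\ell$, and intersection with the $k$-faces of $K$ gives an isomorphism $H_\ell X(T)\cong H_c(B(T),X(T))\to L(T)$.

\begin{lemma}\label{l:star}
Every PL embedding $K\subset S^d$ has a star system.
\end{lemma}

\begin{proof}
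Triangulate $S^d$ so that a subdivision of $K$ is a full subcomplex. For a simplex $\rho$ let $\varkappa\rho$ be the smallest face of $K$ containing the (possibly empty) simplex $\rho\cap K$. In the barycentric subdivision, let $B_v$ be spanned by the barycenters of those $\rho$ for which $v\in\varkappa\rho$. Let $X(V)$ be spanned by the barycenters of those $\rho$ that are not contained in $K$. Then (S1) and the first half of (S2) hold.

Let $\sigma=V-T$ be a non-empty face of $K$. The union $O$ of the interiors of all $\rho$ with $\varkappa\rho\supset\sigma$ is open, and $O\cap K$ is the open star of $\sigma$. The sets $O$ and $O-K$ deformation retract to $B(T)$ and $X(T)$. The poset map $\rho\mapsto\rho\cap K$ shows that $O\simeq O\cap K$ is contractible. By duality,
$$H_j(O,O-K)\cong H^{d-j}_{\rm comp}(O\cap K)\cong H_j(C_{\ge c}(\Delta^T)).$$
This gives (S3) for $T\ne V$. For $T=V$ use Alexander duality.
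\end{proof}

Take a star system, and triangulate $S^d$ compatibly with it. For each simplex there is a smallest $T$ such that $B(T)$ contains the simplex. Hence the simplicial chains $C(B)$, $C(X)$, $C(B,X)$ are complexes of projective diagrams. Let $H^*(B;E)$ be the cohomology of $\Hom(C(B),E)$, and similarly for $X$ and $(B,X)$. By (S2) and (S3),
\begin{equation}\label{e:coh}
H^j(B;E)=\Ext^j(\Z,E)\quad\text{and}\quad H^j(B,X;E)=\Ext^{j-c}(L,E)\quad\text{for }j<d.
\end{equation}
Shift $K$ slightly into general position with respect to the triangulation. For a $c$-simplex $s$ let $u(s)\in H^k(K)$ be the class of the cochain $\tau\mapsto s\cdot\tau$ of intersection numbers. By (S1), $u$ is a cocycle in $\Hom(C(B,X),L)$. It induces the isomorphism of (S3). So the exact sequence $0\to C(X)\to C(B)\to C(B,X)\to0$ shows that
\begin{equation}\label{e:u}
\text{the class of $u$ in $H^c(B;L)=\Ext^c(\Z,L)=\Z$ is $\pm e(X)$.}
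\end{equation}

For a $c$-element set $\alpha\subset V$ put $\overline\alpha=V-\alpha$. Orient these two simplices so that $(\alpha,\overline\alpha)$ is an even permutation. For a general position PL map $g:F\to S^d$ extending the embedding of $K$ put
$$\lambda(g):=\sum_\alpha g(0*\alpha)\cdot\partial\overline\alpha.$$

\begin{lemma}\label{l:eulk}
We have $|\lambda(g)|=|e(X)|$. In particular, if the embedding of $K$ extends to a PL embedding $f$ of $F_-$, then $|\lk f|=|e(X)|$.
\end{lemma}

\begin{proof}
If $g$ extends such an $f$, then only the summand $\alpha=[c]$ is non-zero, so $|\lambda(g)|=|\lk f|$. It remains to prove the first assertion.

Let $\Gamma\subset F$ be the cone with vertex 0 over the $\ell$-skeleton of $\Delta^V$. For a non-empty face $\beta$ of this skeleton, $\bigcup_{v\in\beta}B_v$ is acyclic by (S2). Hence there is an augmented chain map $\gamma:C(\Gamma)\to C(S^d)$ carrying each $\beta$ into $\bigcup_{v\in\beta}B_v$. It is unique up to a chain homotopy with the same property. For a $c$-cochain $z$ on $\Gamma$ with values in $H^k(K)$ put
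$$\Phi(z):=\sum_\alpha\langle z(0*\alpha),\partial\overline\alpha\rangle.$$

We claim that $\Phi(\delta b)=0$ if $b(\alpha)\in\sum_{v\in\alpha}L(V-v)$ for every $\alpha$. Indeed, $\langle b(\alpha),\partial\overline\alpha\rangle=0$ because $\overline\alpha$ has no vertices in $\alpha$. For $|\beta|=\ell$ the terms containing $b(0*\beta)$ add up to $\pm\langle b(0*\beta),\partial\partial(V-\beta)\rangle=0$.

By the claim, $z\mapsto\Phi(z\gamma)$ defines a homomorphism $\varphi:\Ext^c(\Z,L)=H^c(B;L)\to\Z$ independent of $\gamma$. It is also independent of the star system and of the embedding. Indeed, any two complexes of diagrams $C(B)$ are related in degrees at most $d$ by a comparison map of projective resolutions of $\Z$, and this map takes one admissible $\gamma$ to another.

By (S1) we may take $\gamma$ induced by $g$, after subdividing. Then \eqref{e:u} gives $\lambda(g)=\pm\varphi(e(X))$. Applying this to the embedding of Lemma \ref{l:ss}.b, we see that $\varphi:\Z\to\Z$ is onto. So $\varphi$ is multiplication by $\pm1$.
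\end{proof}

\section{Proof of the `only if' part of Theorem \ref{t:main}.a for $\ell\ge1$}\label{s:onlyif}

Informally, if $p$ divides the Euler number, then the linking classes modulo $p$ of all the spaces $X(T)$ are represented by one cocycle. Lemma \ref{l:ext} forces the equivariant $p$-th power of this cocycle to extend over $B$. This contradicts Steenrod's identity $P^0=1$ on a meridian of a $k$-face.

Suppose that $f$ is a PL embedding, a prime $p$ divides $|\lk f|$, and
\begin{equation}\label{e:ineq}
(p-1)(\ell-1)+2\le k.
\end{equation}
By Lemma \ref{l:ss}.a, $p$ is odd. Take a star system for $f|_K$, and put $\overline L=L\otimes\Z_p$, where $\Z_p=\Z/p\Z$. By Lemma \ref{l:eulk} and \eqref{e:u}, the reduction of $u$ modulo $p$ is $\delta a$ for some $a\in\Hom(C_\ell(B),\overline L)$. Since $u$ vanishes on $X$, the restriction of $a$ to $X$ is a cocycle. By (S3) it induces isomorphisms $H_\ell(X(T);\Z_p)\to\overline L(T)$. We place $\overline L$ in homological degree $\ell$, so that $a:C(X)\to\overline L$ is a chain map. Tensor factors are permuted with the usual sign rule.

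\smallskip
{\it Powers of $a$.} For a complex $Y$ and a non-empty finite set $J$ let $Y^{[J]}\subset Y^J$ be the union of the cells $s^J$ over all simplices $s$ of $Y$. Moving the coordinates linearly to their mean deformation retracts $Y^{[J]}$ to the diagonal. This deformation respects subcomplexes and permutations of $J$. The cellular chains of $B^{[J]}$, of $X^{[J]}$ and of the pair are again complexes of projective diagrams. So they compute the same cohomology as the chains of $B$, $X$ and $(B,X)$.

For $J\subset[p]$ with $|J|\ge2$ consider the cochain complex
$$D_J:=\Hom\bigl(C(X^{[J]}),\overline L^{\otimes J}\bigr).$$
In it, cochains on $j$-cells have degree $j-\ell|J|$. For $J\subset J'$ define $D_J\to D_{J'}$ by tensoring with $a^{\otimes(J'-J)}$ and restricting to $X^{[J']}\subset X^{[J]}\times X^{J'-J}$. This makes $D_J$ a functor of $J$, compatible with permutations of $[p]$. These maps and permutations take the degree 0 cocycles $a^{\otimes J}$ to one another.

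Put $D'_J=D_J$ for $J\ne[p]$. Let $D'_{[p]}$ be the mapping cone of the restriction
$$\Hom\bigl(C(B^{[[p]]}),\overline L^{\otimes p}\bigr)\to D_{[p]}.$$
The canonical map $D_{[p]}\to D'_{[p]}$ makes $D'_J$ a functor as well. We claim that
\begin{equation}\label{e:van}
H^i(D'_J)=0\quad\text{for }i\le2-|J|.
\end{equation}
Indeed, put $r=|J|$ and $j=i+r\ell\le r(\ell-1)+2$. Then $j+1<rc$ because $r\ge2$, and $j+1\le p(\ell-1)+3<d$ by \eqref{e:ineq}. So $H^{j+1}(B,X;\overline L^{\otimes r})=0$ by \eqref{e:coh} and Lemma \ref{l:ext}.b. For $r=p$ this is \eqref{e:van}. For $r<p$ we also have $j\le k$ by \eqref{e:ineq}, so $H^j(B;\overline L^{\otimes r})=0$ by \eqref{e:coh} and Lemma \ref{l:ext}.a. Hence $H^i(D'_J)=H^j(X;\overline L^{\otimes r})=0$.

\smallskip
{\it Vanishing of the equivariant power.} Let $\mathcal H$ be the homotopy limit of the functor $D'$. This is the total complex of the double complex whose $q$-th column is
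$$\prod_{J_0\subsetneq\ldots\subsetneq J_q}D'_{J_q},\qquad |J_0|\ge2.$$
Filter $\mathcal H$ by $|J_q|$. The quotients are sums of the complexes $\widetilde C^{*-1}(\Omega_J)\otimes D'_J$, where $\Omega_J$ is the order complex of the poset $\{I\subsetneq J:|I|\ge2\}$. Passing to complements identifies $\Omega_J$ with the subdivided $(|J|-3)$-skeleton of $\Delta^J$, which is empty for $|J|=2$. So the first tensor factor has cohomology only in degree $|J|-2$. By \eqref{e:van}, $H^i(\mathcal H)=0$ for $i\le0$.

The group $\Z_p$ acts on the bounded complex $\mathcal H$ by cyclic permutations of $[p]$. By the above, the hypercohomology group $H^0(\Z_p;\mathcal H)$ is zero. The family $(a^{\otimes J})$, placed in the column $q=0$, is an invariant cocycle of degree 0. Projection to the factor with $q=0$ and $J_0=[p]$ is an equivariant chain map $\mathcal H\to D'_{[p]}$. Therefore $a^{\otimes p}$ represents zero in $H^0(\Z_p;D'_{[p]})$. In other words, the equivariant class of $a^{\otimes p}$ on $X^{[[p]]}$ is the restriction of an equivariant class on $B^{[[p]]}$.

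\smallskip
{\it The contradiction.} Evaluate all diagrams at some $T$ with $|T|=c+1$. Then $\overline L(T)=\Z_p$, the space $B(T)$ is acyclic, and $a$ represents a non-zero class $x\in H^\ell(X(T);\Z_p)$. The restriction to the diagonal of the equivariant class of $a^{\otimes p}$ is, by definition, Steenrod's total power
$$P(x)\in H^{p\ell}(K(\Z_p,1)\times X(T);\Z_p).$$
We have shown that $P(x)$ extends to $K(\Z_p,1)\times B(T)$. So it is pulled back from $K(\Z_p,1)$. However, the component of $P(x)$ in $H^{(p-1)\ell}(K(\Z_p,1))\otimes H^\ell(X(T))$ is $w\otimes x$ with $w\ne0$. This is the identity $P^0=1$ \cite[Chapter VII]{SE62}. We have reached a contradiction. \qed

\section{Proof of the `if' part of Theorem \ref{t:main}.a}\label{s:if}

\begin{lemma}[proved in \S\ref{s:lem}]\label{l:real}
Let $\ell\ge2$ and $k\ge\ell+2$, and let $N>1$ satisfy $(*)$. Then some PL embedding $K\to S^d$ has a star system with Euler number $\pm N$.
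\end{lemma}

\begin{proof}[Proof of the `if' part modulo Lemma \ref{l:real}]
For $N=1$ use Lemma \ref{l:ss}.b. If $N>1$, then $(*)$ implies that $\ell\ge2$ and $N$ is odd.

The case $k=\ell+1$ is noted in \cite{KS20}. Here $2d\ge3k+3$. In this range every equivariant map from the deleted product of a $k$-complex to $S^{d-1}$ is equivariantly homotopic to the Gauss map of a PL embedding \cite{We67}. Apply this to the Gauss map of an almost embedding from Theorem \ref{t:ks}.

Let $k\ge\ell+2$. Take the embedding of Lemma \ref{l:real}, regard it as an embedding into $\R^d$, and extend it to a general position PL map $g:F\to\R^d$. Since $2c<d$, the only self-intersections are transversal double points between the interiors of $c$-faces $0*\alpha$ and of $k$-faces $\tau$ of $K$. For $\tau\cap\alpha=\emptyset$ put $n(\alpha,\tau)=g(0*\alpha)\cdot\tau$. We use two kinds of van Kampen finger moves, both fixed on $K$.

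$\bullet$ Turn $0*\alpha$ around a $(k-1)$-face $\tau\cap\tau'$ of $\partial\overline\alpha$. This changes $n(\alpha,\tau)$ and $n(\alpha,\tau')$.

$\bullet$ Turn $0*\beta$ around $\tau$, where $V=\beta\sqcup\tau\sqcup\{v,w\}$. This changes $n(\beta\cup v,\tau)$ and $n(\beta\cup w,\tau)$.

Each move can be made in either direction, changes the two numbers by $\pm1$, and preserves the other numbers $n$. The moves connect all the pairs $(\alpha,\tau)$. So we can make all the numbers $n$ zero, except for one with $\alpha=[c]$. By Lemma \ref{l:eulk} the remaining number is $\pm N$. Thus the linking number of $g\Sigma^k$ and $g\Sigma^\ell$ is $\pm N$.

Restrict $g$ to $F_-$. We have $k,c\ge3$. In particular, $k+2<d$, so the interiors of general position 2-disks miss $gF_-$. Hence the Whitney trick removes all intersections of disjoint faces. Each remaining double point lies on two faces with a common vertex $v$, and is removed by the usual coning trick, cf. \cite{FKT}. Namely, join the double point to $gv$ by an arc in each of the two faces, and span the resulting circle by a general position 2-disk. A small regular neighborhood of this disk is a $d$-ball. Its preimage is a regular neighborhood of $v$, and so is a cone. Redefine $g$ conically on this cone. This takes place in the open star of $v$, and the ball misses the images of the faces not containing $v$. So the linking number is preserved, and we obtain the required embedding.
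\end{proof}

\section{Proof of Lemma \ref{l:real}}\label{s:lem}

We construct a star system in three steps: its Postnikov truncation (Lemma \ref{l:tower}), its homotopy type (Lemma \ref{l:poin}), and finally the system itself.

Let $p$ be the least prime divisor of $N$, and put $\Lambda=\Z[1/N]$. Then $p$ is odd, and $(*)$ says that
$$d-2\le p(\ell-1)+1.$$
For a free abelian group $A$ of finite rank let $M(A)$ be a wedge of $\ell$-spheres with $\pi_\ell M(A)=A$. Homotopy classes of maps from $M(A)$ to a simply connected space $Y$ correspond to homomorphisms $A\to\pi_\ell Y$. In particular, $\pi_jM(A)$ is a functor of $A$. Hilton's theorem \cite{Hi55} states that
$$\pi_jM(A)=\bigoplus_w\pi_j\bigl(S^{|w|(\ell-1)+1}\bigr),$$
where $w$ runs over the basic Whitehead products in a basis of $A$, and $|w|$ is the length of $w$.

If $d-2=p(\ell-1)+1$, let $W\subset\pi_{d-2}M(A)$ be generated by all iterated Whitehead products of $p$ elements of $A$. Otherwise put $W=0$. Define functors of $A$ by
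$$\Pi_j:=\pi_jM\ \text{ for }j<d-2,\qquad\Pi_{d-2}:=\pi_{d-2}M/W,\qquad\Pi_j:=0\ \text{ for }j>d-2,$$
$$\Theta_i:=\ker(\Pi_i\to\Pi_i\otimes\Lambda),\qquad Q_i:=\Pi_{i+1}\otimes(\Lambda/\Z).$$
Substituting $A=L(T)$, we regard them as diagrams over a set $U\supset V$ with $|U|-c-1>d$.

\begin{lemma}\label{l:poly}
If $\ell\le i\le d-2$ and $E\in\{\Theta_i,Q_i\}$, then $\Ext^{i+2}(\Z,E)=\Ext^{i+2-\ell}(L,E)=0$.
\end{lemma}

\begin{proof}
For $j\le d-2$, products of length at least $p$ contribute to $\pi_jM$ only elements of $W$. So the $p$-th cross-effect of each $\Pi_j$ vanishes, and $E$ is a polynomial functor of degree less than $p$ with $E(0)=0$. The number $(p-1)!$ is invertible on the values of $E$. Therefore
$$E=\bigoplus_{r=1}^{p-1}E_r,\qquad E_r(A)=(A^{\otimes r}\otimes G_r)_{\mathfrak S_r},$$
where $G_r$ is a direct summand of the $r$-th cross-effect of $E$ at $(\Z,\ldots,\Z)$. (Recall the reason. The top cross-effect is multilinear. Its natural map to $E(A)$, followed by the natural map back, is the norm of the symmetric group $\mathfrak S_r$. So its coinvariants split off, and one continues by induction on the degree.) Each $E_r(A)$ is a natural direct summand of $A^{\otimes r}\otimes G_r$. By Lemma \ref{l:ext} it suffices to show that $E_r=0$ whenever $rc\in\{i+2,i+3\}$.

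Let $E=\Theta_i$. The $r$-th cross-effect of $\pi_iM$ consists of Hilton summands with $|w|\ge r$. They have the form $\pi_{n+s}(S^n)$ with
$$s\le(rc-2)-(r(\ell-1)+1)=2r-3<2p-3.$$
By Serre's theorem \cite{Se51}, $\pi_{n+s}(S^n)$ has no $q$-torsion for an odd prime $q$ and $s<2q-3$. So these summands have no $q$-torsion for primes $q\mid N$. This remains true after factoring by $W$. Indeed, if $i=d-2=p(\ell-1)+1$, then the cross-effect of $\Pi_i$ is a quotient of the sum of those summands for which $|w|<p$, and these are finite because $p$ is odd. Hence $G_r=0$.

Let $E=Q_i$. The rational homotopy groups of $M(A)$ are spanned by iterated Whitehead products. So $E=0$ unless $i=s(\ell-1)$ for some $s\ge2$. In the latter case multiplication by 2 on $A$ acts on $E$ as $2^s$, while it acts on $E_r$ as $2^r$. The values of $E$, and hence of $E_r$, are divisible. So $E_r=0$ for $r\ne s$. Finally, $sc=i+2s>i+3$.
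\end{proof}

\begin{lemma}\label{l:tower}
There is a diagram $Y$ of $(\ell-1)$-connected spaces with $H_\ell Y=L$ and $e(Y)=N$, such that the canonical maps $M(L(T))\to Y(T)$ induce isomorphisms $\Pi_j\to\pi_jY$ for all $j$.
\end{lemma}

\begin{proof}
We work with diagrams of simplicial sets over $U$, and restrict to $V$ at the end. When needed we replace a diagram by a weakly equivalent cofibrant one, whose chains are projective. An $n$-cocycle with values in a diagram $E$ is the same as a map of diagrams to $K(E,n)$. We abbreviate $M(L(T))$ to $M$.

Take the diagram of $\ell$-skeleta of the simplices $\Delta^T$. Localize it functorially by inverting $N$. Then kill $W\otimes\Lambda$ and the homotopy groups above $d-2$. This is functorial if cells are attached along all maps representing the classes to be killed. We obtain a diagram $Z$ with $H_\ell Z=L\otimes\Lambda$. Define
$$\iota:L\to L\otimes\Lambda\quad\text{by}\quad\iota(x)=x/N.$$
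The maps $M\to Z(T)$ corresponding to $\iota$ identify $\pi_jZ$ with $\Pi_j\otimes\Lambda$. The Euler class of $Z$ is $\iota_*(N)$.

For $i=\ell,\ldots,d-1$ we construct diagrams $Y_i\to Z$ of $(\ell-1)$-connected spaces such that

$\bullet$ $\pi_\ell Y_i=L$, and the map to $\pi_\ell Z$ is $\iota$;

$\bullet$ the canonical maps $M\to Y_i(T)$ induce isomorphisms $\Pi_j\to\pi_jY_i$ for $j<i$, and $\Pi_i/\Theta_i\to\pi_iY_i$;

$\bullet$ $\pi_jY_i\to\pi_jZ$ is an isomorphism for $j>i$.

Then $Y=Y_{d-1}$ is as required. Indeed, $\iota_*e(Y)=\iota_*(N)$, and $\iota_*:\Z\to\Lambda$ is injective by Lemma \ref{l:ext}.a.

The projection $H_\ell Z\to\operatorname{coker}\iota$ annihilates the Euler class of $Z$. So it is induced by a cocycle, that is, by a map $Z\to K(\operatorname{coker}\iota,\ell)$. Let $Y_\ell$ be the homotopy fiber of this map.

Suppose that $Y_i$ is constructed and $i\le d-2$. The map $M\to Y_i(T)$ is $i$-connected. So $H_jY_i=0$ for $\ell<j\le i$, and $H_{i+1}Y_i=H_{i+1}(Y_i,M)=\pi_{i+1}(Y_i,M)$ by the Hurewicz theorem. We obtain an exact sequence
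\begin{equation}\label{e:wh}
\pi_{i+1}M\to\pi_{i+1}Y_i\to H_{i+1}Y_i\to\pi_iM\to\pi_iY_i\to0.
\end{equation}
It is natural in $T$, because the maps $M(L(T))\to Y_i(T)$ are natural up to homotopy. For $i<d-2$ put $E=H_{i+1}Y_i$. For $i=d-2$ the group $H_{i+1}Y_i$ is a subgroup of $\pi_iM$ containing $W$, and we put $E=H_{i+1}Y_i/W$. In both cases \eqref{e:wh} gives an exact sequence $0\to Q_i\to E\to\Theta_i\to0$.

Consider the projection $H_{i+1}Y_i\to E$ as an element of the spectral sequence
$$\Ext^s(H_tY_i,E)\Rightarrow H^{s+t}(Y_i;E).$$
Its differentials lie in subquotients of $\Ext^{i+2-\ell}(L,E)$ and $\Ext^{i+2}(\Z,E)$. These groups vanish by Lemma \ref{l:poly}. So the projection is induced by a map $Y_i\to K(E,i+1)$. Let $Y_{i+1}$ be its homotopy fiber. The map $M\to Y_i(T)$ lifts to $Y_{i+1}(T)$, and the lift maps \eqref{e:wh} to the exact sequence
$$0\to\pi_{i+1}Y_{i+1}\to\pi_{i+1}Y_i\to E\to\pi_iY_{i+1}\to\pi_iY_i\to0.$$
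Comparing the two sequences gives $\pi_iY_{i+1}=\Pi_i$ and $\pi_{i+1}Y_{i+1}=\Pi_{i+1}/\Theta_{i+1}$. The other homotopy groups are unchanged.
\end{proof}

A {\bf block system} consists of finite cell complexes $X(T)\subset B(T)$, $T\subset V$, that are empty for $|T|\le c$ and satisfy $B(T)\cap B(T')=B(T\cap T')$ and $X(T)=X(V)\cap B(T)$. For such a system put
$$R(T):=\bigcup_{v\in T}B(T-v),\qquad\partial X(T):=\bigcup_{v\in T}X(T-v),\qquad\partial B(T):=R(T)\cup X(T).$$

\begin{lemma}\label{l:poin}
There is a block system with $H_\ell X=L$ and $e(X)=N$ such that for $|T|>c$

(a) $X(T)\simeq M(L(T))$, the space $B(T)$ is contractible, and $\partial B(T)\simeq S^{|T|-2}$;

(b) $(B(T);R(T),X(T))$ is a Poincar\'e triad of dimension $|T|-1$, whose fundamental class induces those of the non-empty $B(T-v)$ up to sign.
\end{lemma}

\begin{proof}
We use induction on $|T|$. For $T\ne V$ we also construct compatible maps $X(T)\to Y(T)$ inducing the identity of $L$, where $Y$ is given by Lemma \ref{l:tower}. These maps imply that $e(X)=N$, by restriction to a subset of $V$ having $d+1\ge2c+2$ elements.

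Put $t=|T|-2$ and $M=M(L(T))$. The spaces $R(T)$, $\partial X(T)$ and a map $\partial X(T)\to Y(T)$ are already defined. By the nerve theorem, $R(T)$ is homotopy equivalent to the $(t-c)$-skeleton of $\Delta^T$. Wherever it is already defined, $C(B,X)$ is a complex of projective diagrams whose only homology is $L$ in degree $c$. So it is chain equivalent to the diagram $T'\mapsto C_{\ge c}(\Delta^{T'})$. Taking the colimit over $T'\subsetneq T$ gives
\begin{equation}\label{e:col}
C(R(T),\partial X(T))\simeq C_{\ge c}(\partial\Delta^T).
\end{equation}
Hence the cohomology of $\partial X(T)$, with any constant coefficients, vanishes above degree $t-1$.

Below we find a map $\partial X(T)\to M$ that induces on $H_\ell$ the same homomorphism as the map to $Y(T)$. Let $X(T)$ be its mapping cylinder, and let $B(T)$ be the cone over $R(T)\cup X(T)$. The chain equivalence above now extends to $T$. It shows that $H_*(B(T),\partial B(T))$ is $\Z$ in degree $t+1$, and that the generators for $T$ and $T-v$ have incidence number $\pm1$, as in the simplex. The space $\partial B(T)$ is covered by $X(T)$ and the $B(T-v)$. The non-empty intersections in this cover are simply connected, and its nerve is a cone. So $\partial B(T)$ is simply connected, which proves (a).

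We use the sum theorem \cite[I.3.2]{Br72}: if the intersection of two pieces satisfies Poincar\'e duality, then their union does if and only if both pieces do, with the induced fundamental classes. By this theorem and induction, $(R(T),\partial X(T))$ is a Poincar\'e pair. Since $\partial B(T)\simeq S^t$, so is $(X(T),\partial X(T))$. This proves (b).

{\it The map $\partial X(T)\to M$ for $T\ne V$.} We have $\pi_j(Y(T),M)=0$ for $j\le d-2$, and $t-1\le d-2$. So the map $\partial X(T)\to Y(T)$ lifts to $M$ up to homotopy. The homotopy extends this map over the mapping cylinder.

{\it The map $\partial X(V)\to M$.} The Poincar\'e complex $\partial X(V)$ is simply connected, since it is covered by the $X(V-v)$ with nerve $K$. We have $R(V)\simeq K$ and $c<k<d-1$. So by \eqref{e:col} the reduced homology of $\partial X(V)$ is $L(V)$ in degree $\ell$, $H_kR(V)$ in degree $k$, and $\Z$ in degree $d-1$. Take a homotopy equivalent cell complex with one vertex and one cell for each generator. Its $\ell$-skeleton is $M$.

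On the $k$-skeleton the map to $Y(V)$ lifts to a retraction onto $M$. So this skeleton is homotopy equivalent to $M\vee M'$, where $M'$ is a wedge of $k$-spheres $y_a$, and we may assume that the retraction is constant on $M'$. By Hilton's theorem the top cell is attached by an element
$$\theta+\theta'+\sum_a[x_a,y_a],\qquad\theta\in\pi_{d-2}M,\quad\theta'\in\pi_{d-2}M',\quad x_a\in\pi_\ell M.$$
By Poincar\'e duality the $x_a$ form a basis. The inclusion into $R(V)$ is null-homotopic on $M$ and is a homotopy equivalence on $M'$. Hence $\theta'=0$. The map to $Y(V)$ annihilates $\theta$, so $\theta\in W$. By the Jacobi identity, we can write $\theta=-\sum_a[x_a,w_a]$ with $w_a\in\pi_kM$. Then the map equal to the identity on $M$ and to $w_a$ on $y_a$ extends over the top cell.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:real}]
Take the block system of Lemma \ref{l:poin}. Thicken it by mapping cylinders, so that its pieces have collars. Make a homotopy equivalence $(D^{d+1},S^d)\to(B(V),\partial B(V))$ transversal to the pieces. The preimages form a block system $(B',X')$ of compatibly stably framed PL manifolds, with degree one maps of triads
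$$(B'(T);R'(T),X'(T))\to(B(T);R(T),X(T)).$$

By induction on $|T|$ we make each of these maps a homotopy equivalence, and each $B'(T)$ a PL ball. We do this by a framed bordism of the map, relative to $R'(T)$. Such a bordism extends to a bordism of the whole system: multiply it by a cube transversal to $B'(T)$, and attach the product to the top of $B'(V)\times[0,1]$. Only the pieces indexed by supersets of $T$ are changed. By induction the map is already a homotopy equivalence on the pair $(R'(T),\partial R'(T))$. Put $t=|T|-2$.

{\it Case $t\ge5$.} The $\pi$--$\pi$ theorem \cite[Theorem 3.3]{Wa70} applies to a degree one normal map to a Poincar\'e triad $(B;R,X)$ of dimension at least 6, with $B$ and $X$ simply connected, that is an equivalence over $R$. It gives a normal bordism, relative to the preimage of $R$, to a homotopy equivalence of triads. After this $B'(T)$ is contractible and has simply connected boundary. So it is a PL ball, by the $h$-cobordism theorem.

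{\it Case $t\le4$.} First we find a stably framed ball $B''$ with $\partial B''=R'(T)\cup X''$ and $X''\simeq M(L(T))$, such that its framing extends that of $R'(T)$, and the map $\partial R'(T)\to X(T)$ extends to $X''$. Since $\ell\ge2$, there are three possibilities.

$\bullet$ $t=\ell$. Then $R'(T)=\emptyset$, and we take $B''=D^{\ell+1}$.

$\bullet$ $t=\ell+1$. Then $R'(T)$ is a union of $t+2$ disjoint $t$-balls. Embed them in $\partial D^{t+1}$, preserving orientations. The framing extends. The obstruction to extending the map is the image of $[\partial R'(T)]$ in $\pi_\ell X(T)=H_\ell X(T)$. It vanishes because $\partial R'(T)$ bounds $X'(T)$.

$\bullet$ $t=4$, $\ell=2$. Then $R'(T)$ is a boundary connected sum of ten copies of $S^1\times D^3$. The spheres $*\times S^2$ are mapped to a basis $x_a$ of $\pi_2X(T)$. Attach 2-handles along the circles $S^1\times*$, choosing their framings so that the stable framing extends. We obtain a 4-ball, which we place in $\partial D^5$. The map $\partial R'(T)\to X(T)$ extends over the 2-handles. The obstruction $\theta\in\pi_3X(T)$ to extending it over the remaining 4-ball is framed bordant to the map $\partial R'(T)\to X(T)$, which bounds. So $\theta$ is stably trivial, and hence $\theta=\sum_a[x_a,y_a]$ for some $y_a\in\pi_2X(T)$. The intersection form of $X''\subset S^4$ is zero. Therefore changing the extension on the $a$-th handle by $y\in\pi_2X(T)$ changes $\theta$ by $\pm[x_a,y]$. So we can make $\theta$ zero.

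Now $B'(T)\cup_{R'(T)}B''$ represents an element of the framed bordism group
$$\pi^S_{t+1}(B(T),X(T))\cong\widetilde\pi^S_tX(T)=L(T)\otimes\pi^S_{t-\ell}.$$
We can change this element by the stabilization of any element of $\pi_tX(T)$, by changing the map on a small disk in $X''$. The stabilization is onto, because $t-\ell\le2\le\ell$. So we can make the element zero. Then $B'(T)$ is bordant to $B''$ relative to $R'(T)$. The map $X''\to X(T)$ is onto on $H_\ell$: for $t=\ell$ it has degree one, and for $t>\ell$ already its restriction to the boundary is onto. So it is a homotopy equivalence. This completes the induction.

{\it Construction of the embedding.} We have $\partial B'(V)=S^d$. For a non-empty face $\sigma$ of $K$ let $\sigma^*$ be its dual cone in the barycentric subdivision of $K$. The base of this cone is the union of the cones $\tau^*$ for $\tau\supsetneq\sigma$. We embed $\sigma^*$ into the ball $B'(V-\sigma)$ by decreasing induction on $\dim\sigma$. The base is already embedded in $R'(V-\sigma)\subset\partial B'(V-\sigma)$, and we extend conically. The interiors of the balls are pairwise disjoint and miss $X'(V)$. So we obtain a PL embedding $K\to S^d-X'(V)$.

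The polyhedra $X'(V)$ and $B_v=B'(V-v)$ satisfy (S1) and (S2). The homomorphism in (S3) is an endomorphism of the diagram $L$. So it is multiplication by an integer, by Lemma \ref{l:ext}.b. For $T=V$ it is an isomorphism by Alexander duality, because the inclusion $K\subset\Int R'(V)$ is a homotopy equivalence. Thus the integer is $\pm1$, and we have a star system with Euler number $\pm N$.
\end{proof}

\section{Proofs of the remaining cases of Theorem \ref{t:main} and of Proposition \ref{p:zero}}\label{s:rest}

\begin{proof}[Proof of Theorem \ref{t:main}.a for $\ell=0$]
Here $(*)$ means that $N=1$. By the Jordan--Brouwer theorem, the linking number of an embedded $k$-sphere in $\R^{k+1}$ with a pair of points is $0$ or $\pm1$. It remains to apply Lemma \ref{l:ss}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}.b]
Let $K_-$ be the $k$-skeleton of $\Delta^{[2k+3]}$ without the interior of the face $\alpha=[k+1]$. Then $K_-\cong F_{k,k-1,-}$, the two spheres being $\partial\alpha$ and $\Sigma^k$. Also $F_{k,k,-}=(0*K_-)\cup\alpha$.

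Given a PL embedding $K_-\to\R^{2k}$, embed $0*K_-$ as a cone in one half-space of $\R^{2k+1}$, and $\alpha$ as a cone in the other. The sphere $\partial\alpha$ is replaced by its suspension, so $|\lk|$ is preserved.

Conversely, let $f:F_{k,k,-}\to\R^{2k+1}$ be a PL embedding. The link of $f(0)$ gives a PL embedding $g:K_-\to S^{2k}$. The disk $f(0*\Sigma^k)$ meets $f\Sigma^\ell$ only at $f(0)$. Near this point they are the cones over $g\Sigma^k$ and $g\partial\alpha$. The intersection number of two such cones is, up to sign, the linking number of their bases. So $|\lk f|=|\lk g|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:zero}]
Let $N>0$ be odd, and let first $k=2$. By \cite[Proposition 1.2]{KS20}, the complete graph on $0,\ldots,5$ has a PL embedding into $\R^3$ in which all 3-cycles are unknotted, the cycles $012$ and $345$ have linking number $\pm N$, and all other pairs of disjoint cycles have linking number zero.

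Extend this embedding over each triangle in $[5]$, avoiding the faces of $F_-$ disjoint from the triangle. If the triangle contains 1, these faces form an unknot having zero linking number with its boundary. Otherwise they form an arc. In both cases the boundary is null-homotopic in the complement, so the extension exists. We obtain a PL almost embedding $f$ of $F_{2,0,-}$. If $\{a,b,e,h\}=\{2,3,4,5\}$, then the intersection number of the removed edge $01$ with the triangle $abe$ is $\pm\lk(abe,01h)$. Summing over the four triangles of $\Sigma^2$ gives $|\lk f|=N$.

For $k>2$ we use the inductive step of \cite[\S2]{KS20}, which is based on an idea of F.~Frick. The complex $F_{k,0,-}$ is obtained from $F_{k-1,0,-}$ by adding a cone with vertex $k+3$ over a subcomplex, and the $k$-faces of $\Delta^{[k+2]}$. Given an almost embedding of $F_{k-1,0,-}$ into $\R^k$, map the cone conically to one side of $\R^k\subset\R^{k+1}$, and the interiors of these $k$-faces to the other side. Any two of these faces have a common vertex, so we obtain an almost embedding. The sphere $\Sigma^{k-1}$ is suspended, so $|\lk|$ is preserved.
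\end{proof}

\begin{thebibliography}{Sk20e}

\item[]{\it A star indicates a book or an expository text.}

\bibitem[AK21]{AK21} \emph{G. Arone and V. Krushkal,} Embedding obstructions in $\R^d$ from the Goodwillie--Weiss calculus and Whitney disks, arXiv:2101.10995.

\bibitem[AKS]{AKS} * \emph{E. Alkin, Yu. Khromin and A. Skopenkov,} Linking invariants of spatial graphs, arXiv:2608.15860.

\bibitem[AN21]{AN21} \emph{G. Avramidi and T. T. Nguyen-Phan,} Fungible obstructions to embedding 2-complexes, arXiv:2105.10984.

\bibitem[Br72]{Br72} * \emph{W. Browder,} Surgery on simply-connected manifolds, Springer, 1972.

\bibitem[FKT]{FKT} \emph{M. H. Freedman, V. S. Krushkal and P. Teichner,} Van Kampen's embedding obstruction is incomplete for 2-complexes in $\R^4$, Math. Res. Lett. 1 (1994), 167--176.

\bibitem[FWZ]{FWZ} \emph{M. Filakovsk\'y, U. Wagner and S. Zhechev,} Embeddability of simplicial complexes is undecidable, Proc. ACM--SIAM Symposium on Discrete Algorithms, 2020.

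\bibitem[Ga23]{Ga23} \emph{T. R. Garaev,} On winding numbers of $K_5$ minus an edge in the plane, arXiv:2303.14503.

\bibitem[Hi55]{Hi55} \emph{P. J. Hilton,} On the homotopy groups of the union of spheres, J. London Math. Soc. 30 (1955), 154--172.

\bibitem[Kr66]{Kr66} \emph{D. Kraines,} Massey higher products, Trans. Amer. Math. Soc. 124 (1966), 431--449.

\bibitem[KS20]{KS20} \emph{R. Karasev and A. Skopenkov,} Some `converses' to intrinsic linking theorems, arXiv:2008.02523.

\bibitem[Se51]{Se51} \emph{J.-P. Serre,} Homologie singuli\`ere des espaces fibr\'es. Applications, Ann. of Math. 54 (1951), 425--505.

\bibitem[SE62]{SE62} * \emph{N. E. Steenrod and D. B. A. Epstein,} Cohomology operations, Ann. of Math. Studies 50, Princeton, 1962.

\bibitem[Sk20e]{Sk20e} * \emph{A. Skopenkov,} Extendability of simplicial maps is undecidable, arXiv:2008.00492.

\bibitem[SS92]{SS92} \emph{J. Segal and S. Spie\.z,} Quasi embeddings and embeddings of polyhedra in $\R^m$, Topol. Appl. 45 (1992), 275--282.

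\bibitem[Wa70]{Wa70} * \emph{C. T. C. Wall,} Surgery on compact manifolds, Academic Press, 1970.

\bibitem[We67]{We67} \emph{C. Weber,} Plongements de poly\`edres dans le domaine m\'etastable, Comment. Math. Helv. 42 (1967), 1--27.

\end{thebibliography}
\end{document}
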